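\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\us}{U^{I,J}_{\mathbf{A}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oss}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{Indecomposable scattered subspaces in higher dimensions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum scattered subspaces give rise to MRD codes, and those which do not split as direct sums are the building blocks of all the others. Bartoli, Giannoni and Marino proved that a family of such subspaces of $V(2m,q^n)$, $m\geq 3$, is scattered and indecomposable over infinitely many extensions of $\F_{q^n}$. We give a short and self-contained proof of their theorem. Both properties follow from the irreducibility of one semilinear map, and no evasiveness estimate is needed. One of the original hypotheses turns out to be redundant, and the lower bound on the degree of the field no longer depends on $m$. The same method decides equivalence within the family for fixed exponents.
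\end{abstract}

\section{Introduction}

Scattered subspaces were introduced by Blokhuis and Lavrauw \cite{BL}. Much of the present interest in them comes from the rank-metric codes of Delsarte \cite{Del} and Gabidulin \cite{Gab}, since those of maximum dimension correspond to \emph{maximum rank distance (MRD) codes}; see \cite{She,ZZ}.

In $V(2,q^n)$ these subspaces are described by scattered polynomials, and such a polynomial is \emph{exceptional} if it stays scattered over infinitely many extensions of $\F_{q^n}$; see \cite{BZ}. Bartoli, Marino, Neri and Vicino \cite{BMNV} passed to several variables with the notion of a \emph{scattered sequence of order $m$}. Direct sums produce sequences of every order, so the interesting examples are the \emph{indecomposable} ones. A family of order two was given in \cite{BMNV}. For $m\geq3$, Bartoli, Giannoni and Marino \cite{BGM} studied the sequences
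$$\left(x_1^{q^I}+\alpha_2x_2^{q^J},\ \dots,\ x_{m-1}^{q^I}+\alpha_mx_m^{q^J},\ x_m^{q^I}+\alpha_1x_1^{q^J}\right).$$
Their main result \cite[Theorem 2.11]{BGM} states that, if $\gcd(I,J)=1$ and the $\alpha_i$ satisfy two arithmetic conditions, then the associated subspace is scattered and indecomposable over infinitely many extensions. Their proof, which is the only one known to us, has three parts:
\begin{itemize}
\item[(S)] scatteredness is obtained by elimination in a system of $m$ equations;
\item[(I)] indecomposability is deduced, through a criterion of \cite{BMNV}, from two evasiveness theorems, which bound the intersections with all subspaces of dimension between $2$ and $m$ and require a field of degree at least $2(mJ+J+1)$;
\item[(E)] the extensions are found by studying the prime divisors of $(q^{n\ell}-1)/(q^n-1)$.
\end{itemize}

In this paper we write the sequence as $y+Ty$, where $y=x^{q^I}$ and $T$ is semilinear, and we show in a few lines that $T$ has no nontrivial invariant subspace. This settles both (S) and (I): a failure of scatteredness would give an invariant line, and a decomposition would give a projection commuting with $T$. Part (E) reduces to taking a norm. We obtain the theorem of \cite{BGM} without the first of its two arithmetic conditions, and with the degree bound lowered to $2J+1$. The evasiveness estimates of \cite{BGM}, which have their own interest for the associated codes, are neither used nor reproved.

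The tools are not new. Irreducible semilinear maps are familiar from cyclic semifields; see \cite{LS}. We prove irreducibility by the minimal-support argument from Artin's proof of the independence of characters, and we apply it through Schur's lemma. Idempotents in a stabilizer algebra detect decompositions of rank-metric codes in \cite{CZ}, and stabilizers of scattered subspaces of $V(2,q^n)$ are studied in \cite{LZ}. Our comparison of coefficients is a matrix form of the one made in \cite[Section 3]{BGM}, where it is applied to invertible maps in order to study equivalence. The closest work in method is that of Giannoni \cite{Gia1}, who builds different subspaces from an irreducible semilinear map. There, invariant lines appear as an obstruction to scatteredness \cite[Theorem 1.1]{Gia1}, and indecomposability is proved by showing that the algebra of linear maps preserving the subspace is a field \cite[Theorem 5.6]{Gia1}. That algebra is also used in \cite[Proposition 5.5]{Gia1} to separate those subspaces from the $h$-scattered ones of \cite{BGM2}. What we add is that the hypothesis of \cite{BGM} forces $T$ to be irreducible, and that this fact alone yields their theorem.

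\section{Main Results}

Throughout, $q$ is a prime power and $\LL=\F_{q^{n\ell}}$ is a finite extension of $\F_{q^n}$. Vectors are columns. For a vector or a matrix $M$, the symbol $M^{q^k}$ denotes the \emph{entrywise} power.

\begin{definition}
Let $U$ be an $\F_q$-subspace of $\LL^k$.
\begin{itemize}
\item $U$ is \textbf{scattered} if $0\neq u\in U$, $\lambda\in\LL$ and $\lambda u\in U$ imply $\lambda\in\F_q$. It is \textbf{maximum scattered} if moreover $\dim_{\F_q}U=kn\ell/2$.
\item $U$ is \textbf{decomposable} if $\LL^k=V_1\oplus V_2$ for nonzero $\LL$-subspaces $V_1,V_2$ such that $U=(U\cap V_1)\oplus(U\cap V_2)$. Otherwise it is \textbf{indecomposable}.
\end{itemize}
\end{definition}

A direct sum $U_{\mathcal F}\oplus U_{\mathcal G}$ in the sense of \cite{BMNV,BGM} is decomposable according to this definition, and so is any subspace $\Gamma\mathrm{L}$-equivalent to it. Hence the indecomposability proved below implies the one considered there.

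\begin{definition}[{\cite[Definition 2.3]{BGM}}]
Let $m\geq3$, $1\leq I<J<n$ and $\mathbf A=(\alpha_1,\dots,\alpha_m)\in(\F_{q^n}^*)^m$, and read the indices modulo $m$. Over $\LL$ we set
$$\us:=\{(x,f(x)) : x\in\LL^m\}\subseteq\LL^{2m},\qquad f(x)_i:=x_i^{q^I}+\alpha_{i+1}x_{i+1}^{q^J}.$$
\end{definition}

We put $K:=J-I$, $Q:=q^K$ and, as in \cite{BGM},
$$\Pi_i:=\alpha_{i+1}\,\alpha_{i+2}^{Q}\cdots\alpha_{i+m}^{Q^{m-1}}.$$
Let $A$ be the invertible $m\times m$ matrix with $\alpha_{i+1}$ in position $(i,i+1)$ and zeros elsewhere, and let $T:\LL^m\to\LL^m$ be the semilinear map $Ty:=Ay^{Q}$. Then $f(x)=x^{q^I}+Ax^{q^J}$, and
\begin{equation}\label{eq:T}
(Ty)_i=\alpha_{i+1}y_{i+1}^{Q},\qquad (T^my)_i=\Pi_i\,y_i^{Q^m},
\end{equation}
where the second formula comes from iterating the first. We call $T$ \textbf{irreducible} over $\LL$ if $\{0\}$ and $\LL^m$ are the only $\LL$-subspaces $W$ with $TW\subseteq W$.

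\begin{prop}\label{prop:irr}
If none of the elements $\Pi_i/\Pi_2$, $i\neq2$, is a $(Q^m-1)$-th power in $\LL$, then $T$ is irreducible over $\LL$.
\end{prop}

\begin{proof}
Let $W\neq\{0\}$ be an invariant subspace, and choose a nonzero $y\in W$ with as few nonzero coordinates as possible. By \eqref{eq:T}, $T$ shifts supports cyclically. So, after applying a power of $T$ and rescaling, we may assume $y_2=1$. The vector $T^my-\Pi_2y\in W$ vanishes wherever $y$ does, and also in position $2$. By minimality it is zero, that is,
$$\Pi_i\,y_i^{Q^m}=\Pi_2\,y_i\qquad\text{for all } i.$$
If $y_i\neq0$ for some $i\neq2$, then $\Pi_i/\Pi_2=(1/y_i)^{Q^m-1}$, which is excluded. Thus $y$ is a standard basis vector. Then $y,Ty,\dots,T^{m-1}y$ span $\LL^m$, and $W=\LL^m$.
\end{proof}

\begin{theorem}\label{thm:scat}
If $\gcd(I,J)=1$ and $T$ is irreducible over $\LL$, then $\us$ is maximum scattered over $\LL$.
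\end{theorem}

\begin{proof}
The dimension of $\us$ is $mn\ell$, as required. Suppose that $x\neq0$ and $\lambda(x,f(x))\in\us$, so that $f(\lambda x)=\lambda f(x)$. With $y:=x^{q^I}$ this reads
$$(\lambda^{q^I}-\lambda)\,y+(\lambda^{q^J}-\lambda)\,Ty=0.$$
The line $\LL y$ is not invariant, so $y$ and $Ty$ are linearly independent. Hence $\lambda^{q^I}=\lambda=\lambda^{q^J}$, and $\lambda\in\F_q$ because $\gcd(I,J)=1$.
\end{proof}

\begin{theorem}\label{thm:ind}
If $n\ell>2J$ and $T$ is irreducible over $\LL$, then $\us$ is indecomposable over $\LL$.
\end{theorem}

\begin{proof}
Given a decomposition, the projection $P$ onto $V_1$ along $V_2$ is $\LL$-linear, maps $\us$ into itself, and is neither zero nor invertible. Write $P=\left(\begin{smallmatrix}B&C\\ D&E\end{smallmatrix}\right)$ with $m\times m$ blocks. The inclusion $P\us\subseteq\us$ says that
\begin{equation}\label{eq:stab}
Dx+Ef(x)=f\bigl(Bx+Cf(x)\bigr)\qquad\text{for all } x\in\LL^m.
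\end{equation}
Both sides are polynomials in $x_1,\dots,x_m$ of degree at most $q^{2J}<|\LL|$, so we may compare coefficients. The only term in $x^{q^{2J}}$ is $AC^{q^J}A^{q^J}x^{q^{2J}}$, on the right. Since $A$ is invertible, $C=0$, and \eqref{eq:stab} becomes
$$Dx+Ex^{q^I}+EAx^{q^J}=B^{q^I}x^{q^I}+AB^{q^J}x^{q^J}.$$
As $0<I<J$, we get $D=0$, $E=B^{q^I}$ and $EA=AB^{q^J}=AE^{Q}$. The last equality means $ET=TE$, so $\ker E$ is invariant under $T$. By irreducibility $E$ is zero or invertible. The same then holds for $P=\diag(B,B^{q^I})$, a contradiction.
\end{proof}

It remains to pass to extensions.

\begin{theorem}\label{thm:main}
Suppose that $\gcd(I,J)=1$ and that
\begin{equation}\label{eq:H}
\text{none of the elements }\ \Pi_{\delta+2}/\Pi_2,\ \ \delta=1,\dots,m-1,\ \text{ is a $(q^{mK}-1)$-th power in }\F_{q^n}.
\end{equation}
Let $\ell$ be coprime to $d:=\gcd(q^{mK}-1,q^n-1)$. Then $\us$ is maximum scattered over $\F_{q^{n\ell}}$, and it is indecomposable if $n\ell>2J$, which always holds for $\ell\geq2$. In particular, $\us$ is scattered and indecomposable over infinitely many extensions of $\F_{q^n}$.
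\end{theorem}

\begin{proof}
The $(Q^m-1)$-th powers in $\F_{q^n}^*$ form a subgroup $G$ of index $d$. Suppose that $c\in\F_{q^n}^*$ equals $z^{Q^m-1}$ for some $z\in\LL=\F_{q^{n\ell}}$. Taking norms down to $\F_{q^n}$ gives $c^\ell\in G$. Also $c^d\in G$, and $\gcd(\ell,d)=1$, so $c\in G$. Therefore \eqref{eq:H} remains true in $\LL$. By Proposition \ref{prop:irr}, $T$ is irreducible over $\LL$, and Theorems \ref{thm:scat} and \ref{thm:ind} apply.
\end{proof}

This completes the proof of \cite[Theorem 2.11]{BGM}. The rest of the section compares the two statements.

\begin{oss}
In addition to $\gcd(I,J)=1$ and \eqref{eq:H}, it is assumed in \cite{BGM} that
$$K^{I,J}_{\mathbf A}=\Pi_2\big/\alpha_2^{(Q^m-1)/(Q-1)}$$
is not a $\frac{Q^m-1}{Q-1}$-th power in $\F_{q^n}$. We did not use this condition, and in fact it follows from \eqref{eq:H}: the identity $\alpha_2\Pi_2^Q=\alpha_2^{Q^m}\Pi_1$ gives $\Pi_1/\Pi_2=(K^{I,J}_{\mathbf A})^{Q-1}$.

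Moreover, the degrees $\ell$ used in \cite{BGM} are those, large enough, for which $(q^{n\ell}-1)/(q^n-1)$ is coprime to $q^{mK}-1$. This quotient is congruent to $\ell$ modulo $d$, so Theorem \ref{thm:main} covers all of them.
\end{oss}

\begin{remark}
Condition \eqref{eq:H} can be met for all $q$ and $m$. Take $m\mid n$ and $K=1$, let $\alpha_2$ be a primitive element of $\F_{q^n}$, and let $\alpha_i=1$ for $i\neq2$. The ratios in \eqref{eq:H} are then $\alpha_2^{q^j-q^{m-1}}$ with $0\leq j\leq m-2$, and none of these exponents is divisible by $d=q^m-1$.

This example also explains two restrictions. First, the exponents $I,J\in\mathbb N$ of \cite{BGM} must be understood to be positive. For $(I,J)=(0,1)$ the linear map $(u,v)\mapsto(u,A^{-1}(v-u))$ would send $\us$ to $\{(x,x^q):x\in\LL^m\}$, which is decomposable. Second, the condition $n\ell>2J$ cannot simply be dropped. For $m=n=3$, $(I,J)=(1,2)$ and $\ell=1$ we obtain a maximum scattered subspace of $V(6,q^3)$, and every such subspace is equivalent to a direct sum of three copies of $\{(x,x^q):x\in\F_{q^3}\}$; see \cite[Section 2]{Gia2}.
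\end{remark}

\section{Equivalence issue}

This section is not needed for Theorem \ref{thm:main}. It shows that the computation in Theorem \ref{thm:ind} also gives the criterion of \cite[Theorem 3.2]{BGM}. We take $\LL=\F_{q^n}$, and a bar marks the objects attached to a second tuple $\overline{\mathbf A}$.

\begin{theorem}
Let $n>2J$. Then $\us$ and $U^{I,J}_{\overline{\mathbf A}}$ are $\Gamma\mathrm{L}(2m,q^n)$-equivalent if and only if $\overline{\Pi}_\delta/\Pi_1^\sigma$ is a $(Q^m-1)$-th power in $\F_{q^n}$ for some $\delta\in\{1,\dots,m\}$ and some $\sigma\in\mathrm{Aut}(\F_{q^n})$.
\end{theorem}

\begin{proof}
An automorphism $\sigma$ maps $\us$ to $U^{I,J}_{\mathbf A^\sigma}$, so it suffices to treat linear equivalence, with $\sigma=\mathrm{id}$. An invertible matrix $P$ maps $\us$ onto $U^{I,J}_{\overline{\mathbf A}}$ exactly when $Dx+Ef(x)=\overline f(Bx+Cf(x))$ for all $x$. Comparing coefficients as in \eqref{eq:stab}, this is equivalent to $C=D=0$, $E=B^{q^I}$ and $ET=\overline TE$. So we must decide when some $E\in\GL(m,q^n)$ satisfies $ET=\overline TE$.

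Let $e_1,\dots,e_m$ be the standard basis, so that $T^me_1=\Pi_1e_1$. If $E$ exists, then $v:=Ee_1$ satisfies $\overline T^mv=\Pi_1v$. By \eqref{eq:T}, any nonzero coordinate $v_\delta$ gives $\overline\Pi_\delta/\Pi_1=(1/v_\delta)^{Q^m-1}$.

Conversely, if $\overline\Pi_\delta/\Pi_1=z^{Q^m-1}$, then $v:=z^{-1}e_\delta$ satisfies $\overline T^mv=\Pi_1v$. The vectors $T^je_1$, $0\leq j<m$, form a basis, and so do the vectors $\overline T^jv$. Let $E$ be the linear map sending the first basis to the second. The semilinear maps $ET$ and $\overline TE$ agree on the first basis, hence they are equal.
\end{proof}

\end{document}
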